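\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theorem}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{prob}{Problem}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SAut}{SAut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\e}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title{On fields of moduli of Hurwitz curves and regular dessins}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gonz\'alez-Diez and Jaikin-Zapirain (2015) showed that the absolute Galois group of $\Q$ acts faithfully on the regular dessins of any hyperbolic type, and hence on Hurwitz curves. However, only special number fields have been realized as fields of moduli of regular dessins. We settle the realization problem: every number field is the field of moduli of a Hurwitz curve, and of a regular dessin of any prescribed hyperbolic type. This follows from a lifting theorem, which says that each open group of semilinear automorphisms of a curve of genus at least $2$ over $\Qb$ lifts to the full semilinear automorphism group of some unramified Galois cover. Furthermore, we show that each number field is the field of moduli of $g^{\Theta(\log g)}$ Hurwitz curves of genus at most $g$, and that the absolute Galois group consists exactly of the outer automorphisms of $\widehat F_2$ fixing all regular dessins with field of moduli $\Q$.
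\end{abstract}

\section{Introduction}

In what follows, $\Qb\subset\mathbb C$ is the field of algebraic numbers, number fields are subfields of $\Qb$, and curves are smooth, projective and connected over $\Qb$. We write $\Gal_k=\Gal(\Qb/k)$. The standard facts about dessins and triangle groups that we use can be found in \cite{GG,JW}.

Let $X$ be a curve, with genus $g(X)$ and function field $\Qb(X)$. The group of all field automorphisms of $\Qb(X)$ is called the \emph{semilinear automorphism group} of $X$ and is denoted by $\SAut(X)$. Restriction to $\Qb$ gives a homomorphism $\e:\SAut(X)\to\Gal_\Q$, whose kernel we identify with $\Aut(X)$. The image of $\e$ consists of those $\sigma$ with $X^\sigma\cong X$, and its fixed field $M(X)$ is the \emph{field of moduli} of $X$.

A \emph{dessin} is a pair $(X,\beta)$, where $\beta\in\Qb(X)$ is a non-constant map $X\to\mathbb P^1$ unramified outside $\{0,1,\infty\}$. Its field of moduli $M(X,\beta)$ is the fixed field of $\e(\SAut(X)_\beta)$, where the subscript denotes the stabilizer of $\beta$. The dessin is \emph{regular} if $\Qb(X)/\Qb(\beta)$ is Galois. Its \emph{type} is then the triple $\tau=(m_0,m_1,m_\infty)$ of ramification indices over $0,1,\infty$. We have $g(X)\geq2$ exactly when $\tau$ is \emph{hyperbolic}, that is, $1/m_0+1/m_1+1/m_\infty<1$, and in this case $X$ is called \emph{quasiplatonic}.

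Hurwitz~\cite{Hur} proved that $|\Aut(X)|\leq84(g(X)-1)$ whenever $g(X)\geq2$. The curves attaining this bound are the \emph{Hurwitz curves}. They are the curves carrying a regular dessin of type $(2,3,7)$. This dessin is determined by the curve, so the two have the same field of moduli.

In 1979, Bely\u{\i}~\cite{Bel} showed that every curve carries a dessin, and it is well known that every number field is the field of moduli of some dessin (see \cite[Lemma~1]{Zap}). This does not carry over directly to regular dessins, because passing to the Galois closure can make the field of moduli smaller. We are led to the following problem.

\begin{prob}\label{prob}
Which number fields are fields of moduli of regular dessins, of quasiplatonic curves, and of Hurwitz curves?
\end{prob}

Special cases of this problem have been treated in a series of papers. In 2000, Streit~\cite{Str} studied the Hurwitz curves with group $\mathrm{PSL}(2,q)$, whose fields of moduli are $\Q$ and $\Q(\cos\frac{2\pi}7)$. In 2013, Conder, Jones, Streit and Wolfart~\cite{CJSW} described the Galois action on regular dessins of small genus; for instance, the two Hurwitz curves of genus $17$ have field of moduli $\Q(\sqrt{-3})$. In 2015, Gonz\'alez-Diez and Jaikin-Zapirain~\cite{GJ} proved that $\Gal_\Q$ is faithful on the regular dessins of each hyperbolic type, and consequences for Hurwitz curves were drawn by Kucharczyk~\cite{Kuc}. Faithfulness means that the fields of moduli together generate $\Qb$, but it does not tell us whether a given field occurs. In 2016, Herrad\'on Cueto~\cite{Her} answered the question of finding an explicit quasiplatonic curve with non-abelian field of moduli, by realizing $\Q(\sqrt[3]2)$. Hidalgo~\cite{Hid} then constructed regular dessins with field of moduli $\Q(\sqrt[p]2)$ for odd primes $p$. In 2021, Daire, Kato and Uchino~\cite{DKU} pointed out that no non-abelian Galois extension of $\Q$ was known to occur, and they realized fields of the form $\Q(\zeta_p,\sqrt[p]q)$. We know of no earlier result realizing an arbitrary number field, even when the type is allowed to vary.

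Our approach comes from graph theory. Zhou~\cite{Zho} determined the vertex-stabilizers of tetravalent half-arc-transitive graphs in two steps. Using a theorem of Poto\v cnik and Spiga~\cite{PS}, he passes to a regular cover along which a prescribed group, and nothing more, lifts. He takes the covering group to be a $p$-group for a large prime $p$, so that it is a Sylow subgroup of the automorphism group of the cover, and uses this to exclude all other automorphisms. We first prove an arithmetic counterpart of \cite[Theorem~1.1]{Zho}.

A subgroup $G\leq\SAut(X)$ is \emph{open} if it contains the pointwise stabilizer of a finite subset of $\Qb(X)$. We say that $G$ \emph{lifts} along a Galois cover $Y\to X$ if each element of $G$ extends to an automorphism of $\Qb(Y)$. The group of all these extensions is then the \emph{lift} of $G$.

\begin{theorem}\label{th:lift}
Let $X$ be a curve of genus at least $2$, and let $G$ be an open subgroup of $\SAut(X)$. Then there is an unramified Galois cover $Z\to X$, along which $\SAut(X)$ lifts, with the following property. For every prime $p>84(g(Z)-1)$, there is an unramified Galois cover $Y\to Z$, whose group is a non-trivial elementary abelian $p$-group, such that $Y\to X$ is Galois, $G$ lifts along $Y\to X$, and the lift of $G$ is the whole of $\SAut(Y)$.
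\end{theorem}

From this we obtain a complete answer to Problem~\ref{prob}.

\begin{theorem}\label{th:main}
Let $k$ be a number field and $\tau$ a hyperbolic type. Then there are regular dessins $(Y,\beta)$ of type $\tau$ and of arbitrarily large genus such that
\[M(Y)=M(Y,\beta)=k\quad\text{and}\quad\Aut(Y)=\Gal(\Qb(Y)/\Qb(\beta)).\]
In particular, every number field is the field of moduli of infinitely many Hurwitz curves.
\end{theorem}

A regular dessin has a model over its field of moduli (see \cite{CH,JW}), so $k$ is also the smallest field of definition of $Y$.

It is natural to ask how often a given field occurs. Let $h_\tau(g)$ be the number of isomorphism classes of regular dessins of type $\tau$ and genus at most $g$, and let $h_{\tau,k}(g)$ be the number of those with field of moduli $k$. For $\tau=(2,3,7)$, these functions count Hurwitz curves. The next theorem shows that they have the same growth type.

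\begin{theorem}\label{th:count}
For each hyperbolic type $\tau$ there are constants $c_1,c_2>0$, depending only on $\tau$, such that for every number field $k$ and all $g\geq g_0(\tau,k)$,
\[g^{c_1\log g}\leq h_{\tau,k}(g)\leq h_\tau(g)\leq g^{c_2\log g}.\]
\end{theorem}

Regular dessins correspond to the open normal subgroups of the free profinite group $\widehat F_2$. Those of type $\tau$ also give open normal subgroups of the profinite completion $\widehat\Delta_\tau$ of the triangle group of type $\tau$. The Galois action on them comes from homomorphisms of $\Gal_\Q$ into $\Out(\widehat F_2)$ and $\Out(\widehat\Delta_\tau)$. An automorphism fixing all open normal subgroups is inner; this was proved by Jarden~\cite{Jar} for $\widehat F_2$, and in \cite{GJ} for $\widehat\Delta_\tau$. Our last theorem determines the automorphisms fixing the Galois-invariant ones.

\begin{theorem}\label{th:out}
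Let $\tau$ be a hyperbolic type.
\begin{enumerate}[{\rm (1)}]
\item An element of $\Out(\widehat\Delta_\tau)$ lies in the image of $\Gal_\Q$ if and only if it fixes every regular dessin of type $\tau$ with field of moduli $\Q$.
\item An element of $\Out(\widehat F_2)$ lies in the image of $\Gal_\Q$ if and only if it fixes every regular dessin with field of moduli $\Q$.
\end{enumerate}
\end{theorem}

In particular, the Grothendieck--Teichm\"uller group~\cite{Dri}, viewed as a subgroup of $\Out(\widehat F_2)$ containing $\Gal_\Q$, is equal to $\Gal_\Q$ if and only if it fixes every regular dessin with field of moduli $\Q$.

\section{Preliminaries}\label{sec:pre}

We write $N_\Gamma(U)$ and $C_\Gamma(U)$ for the normalizer and the centralizer of $U$ in a group $\Gamma$. Automorphisms of profinite groups are understood to be continuous. For a profinite group $U$ and an integer $n$, let $\Phi_n(U)$ be the closed subgroup generated by all commutators and all $n$th powers. For a prime $p$, let $H^1(U,\F_p)$ be the space of continuous homomorphisms $U\to\F_p$. If $U$ is topologically finitely generated, then its open characteristic subgroups form a base of neighbourhoods of $1$.

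A \emph{profinite surface group of genus $g$} is the profinite completion $K$ of the fundamental group of a closed orientable surface of genus $g\geq2$. We have $K/\Phi_n(K)\cong(\Z/n\Z)^{2g}$. An open subgroup $U\leq K$ is a profinite surface group of genus $1+|K:U|(g-1)$, and so
\begin{equation}\label{eq:dim}
\dim H^1(U,\F_p)=2+2|K:U|(g-1).
\end{equation}

Let $X$ be a curve of genus at least $2$. We attach the following notation to $X$. Put $F=\Qb(X)$, let $\Omega$ be the maximal unramified extension of $F$ in an algebraic closure of $F$, and let
\[\Pi=\Gal(\Omega/F),\qquad \A=\{\text{all field automorphisms of }\Omega\},\qquad \tilde A=N_\A(\Pi).\]
Then $\Pi$ is a profinite surface group of genus $g(X)$. We make $\A$ a topological group by taking the pointwise stabilizers of finite sets as basic neighbourhoods of $1$, and we again denote restriction to $\Qb$ by $\e$. For an open subgroup $U\leq\Pi$, let $X_U$ be the curve whose function field is the fixed field $\Omega^U$.

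\begin{lem}\label{lem:norm}
For every open subgroup $U\leq\Pi$, restriction to $\Omega^U$ induces an isomorphism $N_\A(U)/U\to\SAut(X_U)$.
\end{lem}

\begin{proof}
By Galois theory, an element of $\A$ preserves $\Omega^U$ if and only if it normalizes $U$, and it fixes $\Omega^U$ pointwise if and only if it lies in $U$. An automorphism of $\Omega^U$ preserves $\Qb$, so it permutes the places of $\Omega^U/\Qb$. Hence any extension of it to the algebraic closure preserves the maximal unramified extension of $\Omega^U$, which is $\Omega$.
\end{proof}

In particular, $\tilde A/\Pi=\SAut(X)$. Let $X_0$ be a model of $X$ over a number field $k_0$, and put $F_0=k_0(X_0)$. Then $\Gal(F/F_0)\cong\Gal_{k_0}$ has index at most $|\Aut(X)|\,[k_0:\Q]$ in $\SAut(X)$. The field $F_0$ is finitely generated and $\Omega/F_0$ is Galois, so $\Gal(\Omega/F_0)$ is an open profinite subgroup of finite index in $\tilde A$. Thus $\tilde A$ is compact.

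\begin{lem}[{\cite{Ser}}]\label{lem:serre}
For every odd prime $r$, the group $\Aut(X)$ acts faithfully on $H^1(\Pi,\F_r)$.
\end{lem}

The arithmetic input to our proof is the following theorem of Hoshi and Mochizuki, on which \cite{GJ} also relies.

\begin{lem}[{\cite[Theorem~C]{HM}}]\label{lem:HM}
The outer action $\Gal(F/F_0)\cong\Gal_{k_0}\to\Out(\Pi)$ is injective.
\end{lem}

We shall use it in the following form.

\begin{lem}\label{lem:level}
Let $\tilde G$ be an open subgroup of $\tilde A$ containing $\Pi$. Then $\Pi$ has a proper open characteristic subgroup $K$ such that every element of $\tilde A$ centralizing $\Pi/K$ lies in $\tilde G$.
\end{lem}

\begin{proof}
Let $R$ be the image of $C_{\tilde A}(\Pi)$ in $\SAut(X)$. Then $R$ is normal in $\SAut(X)$. By Lemma~\ref{lem:HM}, $R$ meets the finite-index subgroup $\Gal(F/F_0)$ trivially, so $R$ is finite. By Lemma~\ref{lem:serre}, $R\cap\Aut(X)=1$. Hence $R\cong\e(R)$, and $\e(R)$ is a finite normal subgroup of $\Gal_{M(X)}$.

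Suppose that $R\neq1$. By the Artin--Schreier theorem, the fixed field of $\e(R)$ is a real closure of $\Q$, and so has no non-trivial automorphism. But it is an infinite Galois extension of $M(X)$, a contradiction. Therefore $C_{\tilde A}(\Pi)\leq\Pi\leq\tilde G$.

For a proper open characteristic subgroup $K$ of $\Pi$, let $C_K$ be the closed subgroup of $\tilde A$ consisting of the elements centralizing $\Pi/K$. These subgroups form a downward directed family with intersection $C_{\tilde A}(\Pi)$. So the compact sets $C_K\setminus\tilde G$ have empty intersection, and one of them is empty.
\end{proof}

Finally, we record a well-known fact.

\begin{lem}\label{lem:base}
For every hyperbolic type $\tau$ there is a regular dessin $(X,\beta)$ of type $\tau$ such that $\Qb(X)/\Q(\beta)$ is Galois. In particular, $M(X,\beta)=\Q$.
\end{lem}

\begin{proof}
The triangle group of type $\tau$ has a torsion-free normal subgroup of finite index, which gives a finite Galois extension $F_1/\Qb(\beta)$ of type $\tau$. The field $F_1$ has finitely many conjugates over $\Q(\beta)$, and each of them is a Galois extension of $\Qb(\beta)$ of type $\tau$. By Abhyankar's lemma, their compositum also has type $\tau$. Take this compositum as $\Qb(X)$.
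\end{proof}

\section{Two lemmas}

The two lemmas of this section correspond to the two steps described in the introduction. The first excludes automorphisms of a cover that do not come from the base. It is the large prime argument of \cite{PS,Zho}, with the Hurwitz bound controlling the index. A similar use of the Hurwitz bound appears in Ellenberg and McReynolds~\cite[Section~4]{EM}.

\begin{lem}\label{lem:descent}
In the notation of Section~\ref{sec:pre}, let $U\unlhd V$ be open subgroups of $\Pi$. If every prime divisor of $|V:U|$ is greater than $84(g(X_V)-1)$, then $N_\A(U)\leq N_\A(V)$.
\end{lem}

\begin{proof}
Let $P=V/U\leq\Aut(X_U)$ and $m=|\Aut(X_U):P|$. Since $g(X_U)-1=|P|(g(X_V)-1)$, the Hurwitz bound gives $m\leq84(g(X_V)-1)$. So $|P|$ is coprime to $m!$. The action on the cosets of $P$ is a homomorphism $\Aut(X_U)\to S_m$ whose kernel lies in $P$, and by coprimality the kernel is $P$. Thus $P$ is a normal Hall subgroup of $\Aut(X_U)$, and hence is characteristic. As $\Aut(X_U)$ is normal in $\SAut(X_U)=N_\A(U)/U$, we get $V\unlhd N_\A(U)$.
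\end{proof}

The second lemma produces a cover along which a prescribed group, and nothing more, lifts. It takes the place of the theorem of Poto\v cnik and Spiga, which concerns finite groups of graph automorphisms. Mod $p$ homology covers for several primes at once are also used in \cite{EM} to prescribe stabilizers.

\begin{lem}\label{lem:stab}
Let $\Gamma$ be a group with normal subgroups $K<B$ such that $Q=B/K$ is finite and non-trivial. Assume that $K$ is a profinite surface group on which the elements of $\Gamma$ act continuously by conjugation, and that $Q$ is faithful on $H^1(K,\F_r)$ for every odd prime $r$. Let $H$ be a subgroup of $\Gamma$ containing every element that centralizes $Q$, and let $b>0$.

Then there is an integer $n>1$, all of whose prime divisors are greater than $b$, such that the following holds for $L=\Phi_n(K)$. For every prime $p\nmid n$, there is a subgroup $N$ with
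\[\Phi_p(L)\leq N<L\quad\text{and}\quad N_\Gamma(N)=H.\]
\end{lem}

\begin{proof}
Let $g$ be the genus of $K$. We first construct a cyclic quotient of $K$ whose stabilizer lies in $H$.

List the elements of $Q\times(Q\setminus\{1\})$ as $(x_1,y_1),\dots,(x_s,y_s)$. By Dirichlet's theorem, there are distinct primes $r_1,\dots,r_s$ with
\[r_i\equiv1\pmod{|Q|}\quad\text{and}\quad r_i>\max\{b,2s\}.\]
The group $\Gamma/K$ acts linearly on $H^1(K,\F_{r_i})$. On this space $x_i$ is diagonalizable, because its order divides $r_i-1$, and $y_i$ is not the identity. So $x_i$ has an eigenvector $\chi_i\in H^1(K,\F_{r_i})$ that is not fixed by $y_i$. Put
\[n=r_1r_2\cdots r_s\quad\text{and}\quad W=\ker\chi_1\cap\dots\cap\ker\chi_s.\]
Then $K/W$ is cyclic of order $n$. We claim that
\begin{equation}\label{eq:W}
N_\Gamma(W)\leq H.
\end{equation}
Let $\alpha\in N_\Gamma(W)$, and let $\bar\alpha$ be its image in $\Gamma/K$. Since $\ker\chi_i$ is the only subgroup of index $r_i$ in $K$ containing $W$, it is normalized by $\alpha$. Hence $\bar\alpha$ preserves the line spanned by $\chi_i$, for every $i$. Suppose that $\alpha$ does not centralize $Q$. Then $y=x^{-1}\bar\alpha x\bar\alpha^{-1}\neq1$ for some $x\in Q$. As $Q$ is normal in $\Gamma/K$, we have $(x,y)=(x_i,y_i)$ for some $i$. Both $x$ and $\bar\alpha$ multiply $\chi_i$ by scalars, so their commutator $y_i$ fixes $\chi_i$. This contradicts the choice of $\chi_i$. Thus $\alpha$ centralizes $Q$, and \eqref{eq:W} follows.

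Now let $L=\Phi_n(K)$, so that $L\unlhd\Gamma$ and $L\leq W$. Let $p\nmid n$ be a prime, and consider the $\Gamma/L$-module $M=H^1(L,\F_p)$. For $L\leq U\leq K$, let $M^U$ be the space of vectors fixed by $U$. Since $p\nmid|U:L|$, restriction is an isomorphism from $H^1(U,\F_p)$ onto $M^U$. By \eqref{eq:dim},
\begin{equation}\label{eq:fixed}
2|K:U|(g-1)<\dim M^U\leq4|K:U|(g-1).
\end{equation}
Define
\[\mathcal W=\{hWh^{-1}\mid h\in H\},\qquad T=\sum_{U\in\mathcal W}M^U,\qquad N=\bigcap_{\varphi\in T}\ker\varphi.\]
As $T\neq0$, we have $\Phi_p(L)\leq N<L$. The subspace $T$ is the annihilator of $N/\Phi_p(L)$, so $N_\Gamma(N)$ is the stabilizer of $T$ in $\Gamma$. Since $\alpha M^U=M^{\alpha U\alpha^{-1}}$ for all $\alpha\in\Gamma$, this stabilizer contains $H$.

Conversely, let $\alpha\in\Gamma$ satisfy $\alpha T=T$, and put $V=\alpha W\alpha^{-1}$. Then $M^V\leq T$, and $K/V$ is cyclic of order $n$. For $1\leq i\leq s$, let $V_i/V$ be the subgroup of order $r_i$ in $K/V$.

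Suppose that $V\notin\mathcal W$. Every $U\in\mathcal W$ then differs from $V$ and has the same index in $K$. So $UV>V$, and $UV$ contains some $V_i$. Let $\pi:M\to M^V$ be the projection given by averaging over $V/L$. Since $K/L$ is abelian, $\pi(M^U)\leq M^{UV}$. It follows that
\[M^V=\pi(M^V)\leq\pi(T)\leq\sum_{U\in\mathcal W}M^{UV}\leq\sum_{i=1}^sM^{V_i}.\]
Using \eqref{eq:fixed} and $r_i>2s$, we obtain
\[2n(g-1)<\dim M^V\leq\sum_{i=1}^s\frac{4n(g-1)}{r_i}<2n(g-1),\]
which is impossible. Hence $V=hWh^{-1}$ for some $h\in H$. Then $h^{-1}\alpha\in N_\Gamma(W)$, and $\alpha\in H$ by \eqref{eq:W}.
\end{proof}

\section{Fields of moduli of regular dessins}

We now combine these lemmas to prove the lifting theorem, and then apply it to dessins.

\begin{proof}[\bf Proof of Theorem~\ref{th:lift}]
We use the notation of Section~\ref{sec:pre}. Let $\tilde G$ be the preimage of $G$ in $\tilde A$. It is open and contains $\Pi$. Choose $K$ as in Lemma~\ref{lem:level}, and put
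\[\Gamma=N_\A(K)\quad\text{and}\quad B=\Gamma\cap\ker\e.\]
Then $\tilde A\leq\Gamma$ and $K<\Pi\leq B$. By Lemma~\ref{lem:norm}, $B/K=\Aut(X_K)$. This group is finite and non-trivial, and by Lemma~\ref{lem:serre} applied to $X_K$ it is faithful on $H^1(K,\F_r)$ for every odd prime $r$.

Let $\alpha\in\Gamma$ centralize $B/K$. Then $\alpha$ centralizes $\Pi/K$. In particular, $\alpha$ normalizes $\Pi$, so $\alpha\in\tilde A$, and the choice of $K$ gives $\alpha\in\tilde G$. We may therefore apply Lemma~\ref{lem:stab} with $H=\tilde G$ and $b=84(g(X_K)-1)$. Let $n$ and $L=\Phi_n(K)$ be as in that lemma, and put $Z=X_L$. Since $L$ is characteristic in $\Pi$, the cover $Z\to X$ is Galois and $\SAut(X)$ lifts along it.

Let $p>84(g(Z)-1)$ be a prime. As $g(Z)-1\geq|K:L|\geq n$, we have $p\nmid n$. So there is a subgroup $N$ with $\Phi_p(L)\leq N<L$ and $N_\Gamma(N)=\tilde G$. Lemma~\ref{lem:descent} applies to $N\unlhd L$ by the choice of $p$, and to $L\unlhd K$ by the choice of $b$. Hence
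\[N_\A(N)\leq N_\A(L)\leq N_\A(K)=\Gamma.\]
We have thus shown that
\begin{equation}\label{eq:LN}
L\unlhd\tilde A,\qquad\Phi_p(L)\leq N<L,\qquad N_\A(N)=\tilde G.
\end{equation}
Let $Y=X_N$. The group $L/N$ of $Y\to Z$ is a non-trivial elementary abelian $p$-group. Since $\Pi\leq\tilde G$, the cover $Y\to X$ is Galois. By Lemma~\ref{lem:norm}, $\SAut(Y)=\tilde G/N$, and this is the lift of $G=\tilde G/\Pi$.
\end{proof}

Taking $G=\e^{-1}(\Gal_k)$ gives the following.

\begin{cor}
Let $X$ be a curve of genus at least $2$. Every number field $k$ containing $M(X)$ is the field of moduli of infinitely many curves that are unramified Galois covers of $X$.
\end{cor}

For dessins we have a similar statement.

\begin{prop}\label{prop:dessin}
Let $(X,\beta)$ be a regular dessin of hyperbolic type $\tau$, and let $k$ be a number field containing $M(X,\beta)$. Then there are unramified covers $Y\to X$ of arbitrarily large genus such that $(Y,\beta)$ is a regular dessin of type $\tau$, $M(Y)=M(Y,\beta)=k$ and $\Aut(Y)=\Gal(\Qb(Y)/\Qb(\beta))$.
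\end{prop}

\begin{proof}
Let $G$ be the pointwise stabilizer of $k(\beta)$ in $\SAut(X)$. It is open because $k(\beta)$ is finitely generated. We have $G\cap\Aut(X)=\Gal(\Qb(X)/\Qb(\beta))$, and $\e(G)=\Gal_k$ since $k\supseteq M(X,\beta)$.

Let $Y$ be given by Theorem~\ref{th:lift} for a large prime $p$, so that $\SAut(Y)$ is the lift of $G$. Then every element of $\SAut(Y)$ fixes $\beta$, and $\e(\SAut(Y))=\Gal_k$. Hence $M(Y)=M(Y,\beta)=k$. Moreover, $\Aut(Y)$ is the lift of $G\cap\Aut(X)$. It fixes $\Qb(\beta)$ pointwise and has order
\[[\Qb(Y):\Qb(X)]\,[\Qb(X):\Qb(\beta)]=[\Qb(Y):\Qb(\beta)].\]
So $\Qb(Y)/\Qb(\beta)$ is Galois with group $\Aut(Y)$. Since $Y\to X$ is unramified, $(Y,\beta)$ has type $\tau$. Finally, $g(Y)>p$, and $p$ can be taken arbitrarily large.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{th:main}]
Apply Proposition~\ref{prop:dessin} to the dessin of Lemma~\ref{lem:base}, whose field of moduli is $\Q$. For $\tau=(2,3,7)$, the resulting curves are Hurwitz curves.
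\end{proof}

\noindent{\bf Remark 1.} In contrast with the graph case, one cannot always take $Z=X$ in Theorem~\ref{th:lift}. By Beckmann~\cite{Bec}, a prime ramifying in the field of moduli of a regular dessin divides the order of its group. Hence a Hurwitz curve which is a $p$-group cover of the Klein quartic has field of moduli unramified outside $\{2,3,7,p\}$. Note also that $K$ is obtained by compactness, so our proof gives no explicit bound for the least genus in which a given field occurs.

\section{Regular dessins with a given field of moduli}

Fix a hyperbolic type $\tau$ and a dessin $(X,\beta)$ as in Lemma~\ref{lem:base}, and keep the notation of Section~\ref{sec:pre} for $X$. By Abhyankar's lemma, $\Omega$ is the maximal extension of $\Qb(\beta)$ that is unramified outside $0,1,\infty$ and has ramification indices dividing $m_0,m_1,m_\infty$ over these points. In particular, $\Omega/\Q(\beta)$ is Galois, and $\Gal(\Omega/\Qb(\beta))=\widehat\Delta_\tau$. Put
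\[E=\Gal(\Omega/\Q(\beta))\quad\text{and}\quad E_k=\Gal(\Omega/k(\beta)).\]
Conjugation by $E$ induces the homomorphism $\Gal_\Q=E/\widehat\Delta_\tau\to\Out(\widehat\Delta_\tau)$ mentioned in the introduction. The group $E$ is the stabilizer of $\beta$ in $\A$, and $E\leq\tilde A$ because $F/\Q(\beta)$ is Galois.

If $U\leq\Pi$ is open and normal in $\widehat\Delta_\tau$, then $(X_U,\beta)$ is a regular dessin of type $\tau$, and distinct such subgroups give non-isomorphic dessins. By Lemma~\ref{lem:norm},
\begin{equation}\label{eq:mod}
M(X_U,\beta)\ \text{is the fixed field of}\ \e(N_E(U)).
\end{equation}

\subsection{Counting regular dessins}

We count invariant subspaces in the layers of a central series, as Poto\v cnik, Spiga and Verret~\cite{PSV} do for vertex-transitive graphs. Let $\Pi=D_1\geq D_2\geq\cdots$ be the preimage in $\Pi$ of the Zassenhaus filtration of the maximal pro-$3$ quotient of $\Pi$. This quotient is a Demushkin group of rank $2g(X)$. Each $D_i$ is open and characteristic in $\Pi$, and $D_i/D_{i+1}$ is an $\F_3$-space, say of dimension $d_i$. The restricted Lie algebra $\bigoplus_iD_i/D_{i+1}$ is generated by $D_1/D_2$ (see \cite[Chapter~12]{DDMS}). So an automorphism of $\Pi$ that is trivial on $D_1/D_2$ is trivial on every $D_i/D_{i+1}$.

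We need two known results. Here $\mu$ is the M\"obius function.

\begin{lem}[{\cite{MRT}}]\label{lem:zass}
Let $a=g(X)+\sqrt{g(X)^2-1}$ and $w_i=\frac1i\sum_{j\mid i}\mu(i/j)(a^j+a^{-j})$. Then $d_i$ is the sum of the numbers $w_{i/3^e}$ over all $e\geq0$ with $3^e\mid i$. In particular, $d_i\sim a^i/i$ as $i\to\infty$.
\end{lem}

\begin{lem}[{\cite{Lub}}]\label{lem:lub}
There is a constant $c$ such that, for every $m$, there are at most $m^{c\log m}$ isomorphism classes of $2$-generated groups of order $m$.
\end{lem}

We also use an elementary estimate.

\begin{lem}\label{lem:sub}
Let $R$ be a finite group and $V$ an $\F_3R$-module of dimension $d\geq2|R|$. Then $V$ has at least $3^{d^2/(8|R|)}$ submodules.
\end{lem}

\begin{proof}
Let $u=\lfloor d/(2|R|)\rfloor\geq d/(4|R|)$. Each of the $3^{du}$ ordered $u$-tuples of vectors generates a submodule of dimension at most $d/2$, and such a submodule contains at most $3^{du/2}$ of these tuples. So there are at least $3^{du/2}$ submodules.
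\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{th:count}]
A regular dessin is determined up to isomorphism by its group together with a generating pair. For hyperbolic type and genus at most $g$, the group has order less than $84g$. By Lemma~\ref{lem:lub}, $h_\tau(g)\leq\sum_{m<84g}m^{2+c\log m}$, which gives the upper bound.

For the lower bound, apply the proof of Theorem~\ref{th:lift} with $\tilde G=E_k$, and fix $L$, $p$ and $N$ satisfying \eqref{eq:LN}. Note that $p>3$, and that $\Phi=\Phi_p(L)$ is normalized by $E$. Since $N$ has finite index in $\Pi$, there is $i_0$ such that $D_iN=D_{i+1}N$ for all $i\geq i_0$. Let $i\geq i_0$, let $U$ be a subgroup normalized by $E$ with $D_{i+1}\leq U\leq D_i$, and put $U^*=U\cap N$.

We claim that $N_E(U^*)=E_k$. Clearly, $E_k$ normalizes $U^*$. The group $L/(L\cap U)\Phi$ is both a $3$-group and a $p$-group, so $L=(L\cap U)\Phi$. Since $\Phi\leq N\leq L$, Dedekind's law gives $N=U^*\Phi$. Hence an element of $E$ normalizing $U^*$ also normalizes $N$, and so lies in $E_k$. This proves the claim. As $\widehat\Delta_\tau\leq E_k$, it follows from \eqref{eq:mod} that $(X_{U^*},\beta)$ is a regular dessin of type $\tau$ with field of moduli $k$.

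From $D_{i+1}\leq U\leq D_{i+1}N$ we get $U=D_{i+1}U^*$. So, for fixed $i$, different choices of $U$ give non-isomorphic dessins. Put $s_i=d_1+\dots+d_i$ and $\kappa=g(X)\,|\Pi:N|$. Then
\[g(X_{U^*})=1+|\Pi:U^*|(g(X)-1)\leq\kappa\,3^{s_i}.\]
Let $R$ be the finite group induced by $E$ on $D_1/D_2$. Then $E$ acts on $D_i/D_{i+1}$ through $R$, and the possible subgroups $U$ correspond to the submodules. By Lemma~\ref{lem:sub}, for all large $i$,
\begin{equation}\label{eq:lower}
h_{\tau,k}(\kappa\,3^{s_i})\geq3^{d_i^2/(8|R|)}.
\end{equation}

Given a large $g$, let $i$ be the largest integer with $\kappa\,3^{s_i}\leq g$. Then $i\to\infty$ as $g\to\infty$. By Lemma~\ref{lem:zass}, $s_{i+1}/d_i$ tends to $a^2/(a-1)$, which is less than $2a$ because $a>2$. Therefore, for all large $g$,
\[\log g<\log\kappa+s_{i+1}\log3\leq2a\,d_i\log3.\]
Together with \eqref{eq:lower}, this gives $h_{\tau,k}(g)\geq g^{c_1\log g}$ with $c_1=(32a^2|R|\log3)^{-1}$. Neither $a$ nor $R$ depends on $k$.
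\end{proof}

\subsection{Recovering the absolute Galois group}

Lemma~\ref{lem:stab} does not require $\Gamma$ to act on a field. Applying it to the holomorph of $\widehat\Delta_\tau$ yields our last theorem.

\begin{proof}[\bf Proof of Theorem~\ref{th:out}]
In both parts, the ``only if'' statement follows from the definition of the field of moduli.

(1) Write $B=\widehat\Delta_\tau$, and let $\theta\in\Aut(B)$ fix the subgroup of every regular dessin of type $\tau$ with field of moduli $\Q$. Let $K$ be an open characteristic subgroup of $B$ contained in $\Pi$. Then $B/K$ is a non-trivial subgroup of $\Aut(X_K)$, so it is faithful on $H^1(K,\F_r)$ for every odd prime $r$ by Lemma~\ref{lem:serre}.

Let $\Gamma=B\rtimes\Aut(B)$, and let $H$ be the subgroup of those elements of $\Gamma$ that act on $B/K$ in the same way as some element of $E$. Then $H$ contains every element centralizing $B/K$. By Lemma~\ref{lem:stab}, there is an open subgroup $N\leq K$ with $N_\Gamma(N)=H$. The automorphisms of $B$ induced by $E$ lie in $H$, so $E$ normalizes $N$. By \eqref{eq:mod}, $(X_N,\beta)$ is a regular dessin of type $\tau$ with field of moduli $\Q$. Hence $\theta(N)=N$, and so $\theta\in H$.

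Thus, for each such $K$, the elements of $E$ acting on $B/K$ in the same way as $\theta$ form a non-empty closed set. These sets are downward directed and $E$ is compact, so some $\alpha\in E$ lies in all of them. Since the subgroups $K$ have trivial intersection, $\theta$ is conjugation by $\alpha$.

(2) Let $\Omega'$ be the maximal extension of $\Qb(\beta)$ unramified outside $0,1,\infty$. Then $\widehat F_2=\Gal(\Omega'/\Qb(\beta))$, and we put $E'=\Gal(\Omega'/\Q(\beta))$. Let $\theta\in\Aut(\widehat F_2)$ fix every regular dessin with field of moduli $\Q$, that is, every open subgroup of $\widehat F_2$ that is normal in $E'$.

For $j\geq3$, let $\tau_j=(j!,j!,j!)$, and let $R_j$ be the kernel of $\widehat F_2\to\widehat\Delta_{\tau_j}$. The subgroups $R_j$ form a descending chain with trivial intersection. The fixed field of $R_j$ is Galois over $\Q(\beta)$, so it is a union of finite extensions of $\Qb(\beta)$ that are Galois over $\Q(\beta)$. Hence $R_j$ is an intersection of open subgroups of $\widehat F_2$ that are normal in $E'$, and $\theta(R_j)=R_j$. The automorphism of $\widehat\Delta_{\tau_j}$ induced by $\theta$ satisfies the hypothesis of (1). So the elements of $E'$ acting on $\widehat F_2/R_j$ in the same way as $\theta$ form a non-empty closed set. By compactness, some element of $E'$ lies in all these sets, and $\theta$ is conjugation by this element.
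\end{proof}

\end{document}
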